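# The UNil groups of finite group rings and rings of integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banagl and Ranicki computed Cappell's groups $\mathrm{UNil}_n(R;R,R)$ for Dedekind rings $R$ with $R/2R$ Boolean. We compute these groups, with the same projective decoration, for every order with involution in a semisimple $\mathbb Q$-algebra. This includes all rings of integers and the integral group rings of all finite groups. The even groups are detected by Arf invariants, and the odd groups by discriminants and Clifford invariants over a 2-adic Tate algebra.

## 1. Introduction

As in [BR], $L_n$ denotes projective quadratic $L$-theory. Let $R$ be a ring with involution and put $\bar x=x$. Connolly and Ranicki [CR] proved that
$$\mathrm{UNil}_n(R):=\mathrm{UNil}_n(R;R,R)\cong NL_n(R):=\ker\big(L_n(R[x])\to L_n(R)\big).$$
See [Kh1, §1.2] for the projective version. For $R=\mathbb Z[G]$ this is the UNil summand of $L_n(\mathbb Z[G\times D_\infty])$.

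### Previous results

After work of Cappell [Ca], Farrell [Fa] and Connolly–Koźniewski [CK], the groups $\mathrm{UNil}_*(\mathbb Z)$ were found up to an extension in [CR]. They were determined completely by Connolly–Davis [CD] and Banagl–Ranicki [BR]. The theorem of [BR] applies to Dedekind rings of characteristic 0 with trivial involution in which $a^2\equiv a \pmod 2$ for all $a$. For $n=0,1,2,3$ it gives
$$0,\qquad 0,\qquad x(R/2)[x],\qquad (R/4)[x]\oplus (R/2)[x]^3 .$$
There are also partial results in [CR, CD] when $R/2R$ is perfect, which forces 2 to be unramified.

Khan [Kh1] reduced finite groups with a normal abelian Sylow 2-subgroup to that subgroup. In [Kh2] he computed $\mathrm{UNil}_*(\mathbb Z[C_2])$, with consequences for groups whose Sylow 2-subgroup is normal of exponent 2.

I know of no earlier complete computation for a ring of integers ramified at 2, or for a finite group with an element of order 4. The results below remove the restrictions on ramification, commutativity, the involution and the Sylow subgroup.

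### The building blocks

A *dyadic field* $K$ is a complete discretely valued field of characteristic 0 with perfect residue field $k$ of characteristic 2. Write $\mathcal O_K$ for its integers, $\pi$ for a uniformizer, and $e=v_K(2)$.

For a finite-dimensional $K$-algebra $B$, or an order in one, $B\langle x\rangle$ is the ring of power series whose coefficients tend to 0. A class is *reduced* if it vanishes at $x=0$, and a tilde denotes the group of reduced classes. We write $\langle\!\langle a\rangle\!\rangle=\langle1,-a\rangle$ and $\langle\!\langle a,b\rangle\!\rangle=\langle\!\langle a\rangle\!\rangle\langle\!\langle b\rangle\!\rangle$.

Put $U_K=1+\pi x\,\mathcal O_K\langle x\rangle$, and let $E/K$ be a quadratic extension. Define
$$\mathcal A(k)=xk[x]/\{p^2+p: p\in xk[x]\}\cong\bigoplus_{n\text{ odd}}kx^n,\qquad \mathcal U(E/K)=U_K/N_{E/K}U_E,$$
$$\mathcal D(K)=U_K/U_K^2,\qquad \mathcal B(K)=\widetilde{\mathrm{Br}}(K\langle x\rangle)[2],\qquad \mathcal W(K)=\widetilde W(K\langle x\rangle).$$
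The *discriminant* of a nonsingular form with matrix $H$ is $\det H(x)/\det H(0)$.

**Theorem 1.** Let $c$ run through lifts of an $\mathbb F_2$-basis of $k$, and put $u_{c,m,n}=1+c\pi^mx^n$ for $m,n\ge1$.

(a) The discriminant identifies the reduced Witt group of hermitian, or skew-hermitian, forms over $E\langle x\rangle$ with $\mathcal U(E/K)$. This group is zero if $E/K$ is unramified. Otherwise let $t=v_E(\pi_E-\bar\pi_E)-1$. Then the $u_{c,m,n}$ with $m\le t$ and $n$ odd form an $\mathbb F_2$-basis.

(b) The discriminant and the Clifford invariant give an exact sequence
$$0\to\mathcal B(K)\to\mathcal W(K)\to\mathcal D(K)\to0,$$
and $2q=\langle\!\langle-1,\operatorname{disc}q\rangle\!\rangle$ for $q\in\mathcal W(K)$. Let $(m,n)$ run through the pairs with $m\le2e$ and with $m,n$ not both even. The $u_{c,m,n}$ form a basis of $\mathcal D(K)$. The quaternion algebras $(u_{c,m,n},x)$ for $m$ odd and $(u_{c,m,n},\pi)$ for $m$ even form a basis of $\mathcal B(K)$.

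(c) Let $k$ be finite, and let $D$ be the quaternion division algebra over $K$ with its canonical involution. The reduced hermitian Witt group of $D\langle x\rangle$ is zero. The reduced skew-hermitian Witt group $\mathcal W'(K)$ is an extension of $\mathcal D(K)$ by $\mathcal B(K)$ with the same doubling map as in (b). In particular $\mathcal W'(K)\cong\mathcal W(K)$.

### The main theorem

Let $\hat R=\varprojlim R/2^n$ and $A=\hat R[1/2]$. Assume:

**(H)** 2 is a non-zero-divisor in $R$, the ring $R/2R$ is finite, and $A$ is semisimple.

Every order in a semisimple $\mathbb Q$-algebra satisfies (H). Put $\bar R=\hat R/\mathrm{rad}\,\hat R$. Let $k_1,\dots,k_s$ be the centres of those simple factors of $\bar R$ on which the involution restricts to one of the first kind.

Fix $j$ and put $\epsilon=(-1)^j$. Call an involution-stable simple factor $B$ of $A$ *$\epsilon$-orthogonal* if its involution is orthogonal and $\epsilon=1$, or symplectic and $\epsilon=-1$. Define $\mathcal T_j(B)$ as follows.

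| simple factor $B$ | $\mathcal T_j(B)$ |
|---|---|
| $\epsilon$-orthogonal, split, centre $K$ | $\mathcal W(K)$ |
| $\epsilon$-orthogonal, not split, centre $K$ | $\mathcal W'(K)$ |
| unitary, centre $E$ with fixed field $K$ | $\mathcal U(E/K)$ |
| all others | $0$ |

**Theorem 2.** If $R$ satisfies (H), there is an exact sequence
$$0\to \mathrm{UNil}_{2j}(R)\to\bigoplus_{i=1}^s\mathcal A(k_i)\xrightarrow{\ \Delta\ }\bigoplus_B\mathcal T_j(B)\to\mathrm{UNil}_{2j-1}(R)\to0 .$$

The map $\Delta$ is determined by a finite matrix over $\mathbb F_2$, which we now describe. Let $\mathcal O$ be an unramified extension of $\mathbb Z_2$ with finite residue field $k$. Take $k$ so large that $\bar R\otimes k$ is a product of matrix algebras over $k$, and $A\otimes\mathcal O$ is a product of matrix algebras over fields with residue field $k$. Put $R'=\hat R\otimes\mathcal O$, with the $\mathcal O$-linear involution. Let $\Phi$ be the set of self-dual simple $R'$-modules.

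Let $\mathrm{End}_E(V)$ be an $\epsilon$-orthogonal or unitary factor of $A\otimes\mathcal O$. Choose a form $b$ on $V$ inducing its involution. In the first case $b$ is $\epsilon$-symmetric. In the second, choose $b$ to be $(-\epsilon)$-hermitian. Let $\pi$ be a uniformizer of $E$, and choose an $R'$-stable $\mathcal O_E$-lattice $\Lambda\subset V$ whose dual satisfies $\pi\Lambda^\#\subset\Lambda\subset\Lambda^\#$. Using composition multiplicities modulo 2, define linear forms in $p=(p_\varphi)_{\varphi\in\Phi}$ by
$$q_0=\sum_\varphi[\Lambda/\pi\Lambda^\#:\varphi]\,p_\varphi,\qquad q_1=\sum_\varphi[\Lambda^\#/\Lambda:\varphi]\,p_\varphi .$$
Let $D_j$ be the matrix with rows $q_0,q_1$ for each $\epsilon$-orthogonal factor, and the row $q_1$ for each unitary factor.

**Theorem 3.** (a) For the ring $R'$ and $p\in\mathcal A(k)^\Phi$, the component of $\Delta(p)$ at $\mathrm{End}_E(V)$ is, in the two cases respectively,
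$$\langle2\rangle\langle\!\langle1-4q_0\rangle\!\rangle+\langle2\pi\rangle\langle\!\langle1-4q_1\rangle\!\rangle\in\mathcal W(E),\qquad 1-N(1-\bar\pi/\pi)\,q_1\in\mathcal U(E/K).$$
Here the $q_i$ are lifted to $x\mathcal O[x]$. Moreover, $\Delta(p)=0$ if and only if $D_jp=0$.

(b) The source and target of $\Delta$ for $R$ inject into those for $R'$. Thus (a) determines $\Delta$ for $R$.

(c) $\mathrm{UNil}_{2j}(R)=\bigoplus_{n\text{ odd}}N_jx^n$, where $N_j\subset\bigoplus_i k_i$ is an $\mathbb F_2$-subspace of dimension $r_j=|\Phi|-\operatorname{rank}D_j$.

### Consequences

An exponent $\infty$ denotes a countably infinite direct sum.

**Corollary 4.** Let $R$ be a Dedekind domain of characteristic 0 with trivial involution, whose residue fields $k_{\mathfrak p}$ at the primes $\mathfrak p\mid2$ are perfect. Let $K_{\mathfrak p}$ be the completions of its fraction field. Then $\mathrm{UNil}_0(R)=\mathrm{UNil}_1(R)=0$, and
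$$\mathrm{UNil}_2(R)=\bigoplus_{\mathfrak p\mid2}\mathcal A(k_{\mathfrak p}),\qquad \mathrm{UNil}_3(R)=\bigoplus_{\mathfrak p\mid2}\mathcal W(K_{\mathfrak p})/\mathcal A(k_{\mathfrak p}),$$
where $p\in\mathcal A(k_{\mathfrak p})$ is embedded as $\langle2\rangle\langle\!\langle1-4p\rangle\!\rangle$. If $R/2R$ is finite and nonzero, then
$$\mathrm{UNil}_3(R)\cong\begin{cases}(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty&\text{if some }K_{\mathfrak p}(\sqrt{-1})/K_{\mathfrak p}\text{ is ramified},\\(\mathbb Z/2)^\infty&\text{otherwise.}\end{cases}$$

The theorem of [BR] is the case in which every $K_{\mathfrak p}$ is $\mathbb Q_2$. Its formula fails in general: $\mathrm{UNil}_3(\mathbb Z[\sqrt3])$ has exponent 2. Since $\widehat L^{n+1}(R[x])=\widehat L^{n+1}(R)\oplus\mathrm{UNil}_n(R)$ for Dedekind rings [BR, §5.1], the corollary also gives the reduced hyperquadratic $L$-groups of $R[x]$.

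**Corollary 5.** Let $G$ be a finite group, and give $\mathbb Z[G]$ the involution $\bar g=g^{-1}$.

(a) $\mathrm{UNil}_0(\mathbb Z[G])=0$.

(b) If some irreducible character has Frobenius–Schur indicator $-1$, then $\mathrm{UNil}_1(\mathbb Z[G])$ is infinitely generated. If all indicators are $+1$, as for symmetric groups, then $\mathrm{UNil}_1(\mathbb Z[G])=0$ and $r_1$ is the number of conjugacy classes of elements of odd order.

(c) Suppose the Sylow 2-subgroup of $G$ is normal. Then
$$\mathrm{UNil}_{2j}(\mathbb Z[G])=\mathrm{UNil}_{2j}(\mathbb Z),\qquad \mathrm{UNil}_{2j-1}(\mathbb Z[G])=\mathrm{UNil}_{2j-1}(\mathbb Z)\oplus\bigoplus_B\mathcal T_j(B),$$
where $B$ runs over the simple factors of $\mathbb Q_2[G]$ other than that of the trivial representation.

(d) Let $G$ be a 2-group. Then $\mathrm{UNil}_1(\mathbb Z[G])$ is zero if all indicators are $+1$. It is $(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$ if some indicator is $-1$, as for $Q_8$. It is $(\mathbb Z/2)^\infty$ otherwise, as for $C_4$.

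**Scope.** For regular noetherian $R$, all decorations give the same UNil groups. For orders, $NK_{-i}=0$ for $i\ge1$ [Ba, Ch. XII], so our groups are also the $\langle-\infty\rangle$ groups of the Farrell–Jones conjecture. We do not compute the free or simple decorations for non-regular $R$, or UNil with bimodules other than $R$.

**Method.** We follow Wall's arithmetic approach to finite groups [Wa2]. Linking forms over $\mathbb Z[x]$ appear in [CD, BR], and completion of the coefficient ring appears in [Kh1]. Here we complete the whole polynomial ring. The remaining term is then the Witt group of a principal ideal domain containing $1/2$, which Galois cohomology computes.

## 2. Standard facts

**(F1) Localization** [Ra1, Ch. 3]. Let $S$ be a multiplicative set of central non-zero-divisors of a ring $\Gamma$, fixed by the involution. There is a natural exact sequence
$$\cdots\to L_n(\Gamma)\to L_n^X(S^{-1}\Gamma)\to L_n(\Gamma,S)\to L_{n-1}(\Gamma)\to\cdots,$$
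where $X$ is the image of $K_0(\Gamma)$. The group $L_{2j}(\Gamma,S)$ is the Witt group of $(-1)^j$-quadratic linking forms.

Suppose that $\Gamma\to\Gamma'$ is an isomorphism modulo every $s\in S$, and that $S$ is also such a set in $\Gamma'$. Then $L_n(\Gamma,S)\cong L_n(\Gamma',S)$, and the sequence
$$K_0(\Gamma)\to K_0(S^{-1}\Gamma)\oplus K_0(\Gamma')\to K_0(S^{-1}\Gamma')$$
is exact.

**(F2) Vanishing.** If $1/2\in\Gamma$, then $NL_*(\Gamma)=0$ (Karoubi, Cappell; see [Kh1, §2]). The odd $L$-groups of a semisimple ring vanish [Ra2].

**(F3) Reduction** ([Wa1]; see also [CDH+, §2.1]). If $\Gamma$ is $I$-adically complete and $\bar I=I$, then $L_*(\Gamma)\cong L_*(\Gamma/I)$. This also holds for $u$-quadratic forms, where $u$ is central and $u\bar u=1$.

**(F4) Tensor products.** An $\epsilon$-quadratic form on a right module $M$ is represented by a sesquilinear form $\psi$, with symmetrization $\psi+\epsilon\psi^*$. Let $V$ be a left module with a nonsingular $\eta$-hermitian form $b$ such that $b(rv,w)=b(v,\bar rw)$. Then
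$$(\psi\otimes b)(m\otimes v,m'\otimes v')=b\big(v,\psi(m,m')v'\big)$$
is an $\epsilon\eta$-quadratic form on $M\otimes V$, nonsingular if $\psi$ is. If $V$ defines a Morita equivalence, this construction induces isomorphisms of $L$-groups.

The next lemma is known (compare [CK, CR, CD]). We recall the proof.

**Lemma 2.1.** Let $k$ be a perfect field of characteristic 2 with trivial involution. Then $L_{\rm odd}(k[x])=0$, and the Arf invariant gives $L_{2j}(k[x])\cong k[x]/\{p^2+p\}$. In particular $NL_{2j}(k)\cong\mathcal A(k)$.

*Proof.* Write $[a,b]=\begin{pmatrix}a&1\\0&b\end{pmatrix}$. Every nonsingular form has a symplectic basis, so it is a sum of such planes. In the Witt group $[a,b]$ is symmetric and biadditive, and satisfies the usual relations $[c^2a,b]=[a,c^2b]$ and $[a,b]=[a,ab^2]$.

Every polynomial has the form $b=b_0^2+xb_1^2$. So the group is generated by the $[p,1]$ and the $[x,b]$, and $[x,b]=[xb_0^2,1]+[x,b_1]$. By induction on degree, $p\mapsto[p,1]$ is onto. It kills $p^2+p$, and the Arf invariant is its inverse.

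For the odd groups, it suffices to move any lagrangian of a hyperbolic form to the standard one, using $GL_n$ and interchanges of the two basis vectors in a hyperbolic plane. Let $(a,b)$ be a unimodular vector in the lagrangian. After an interchange we may assume $a\neq0$. Use $GL_n$ to make $a=(a_1,0,\dots,0)$. Isotropy gives $b_1=0$. Interchanges in the remaining planes make $b=0$, and $GL_n$ then moves the vector to the first basis vector. Now use induction on $n$. ∎

For a finite field with nontrivial involution, $NL_*=0$. Indeed, the Tate cohomology of the involution vanishes, so quadratic and symmetric $L$-theory agree, and the latter is homotopy invariant [BR, §5.1]. Pairs of factors exchanged by an involution have zero $L$-groups. So under (H), Morita equivalence gives
$$NL_{2j}(\bar R)=\bigoplus_i\mathcal A(k_i),\qquad NL_{2j-1}(\bar R)=0.\tag{1}$$

## 3. The arithmetic square

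Let $K$ be dyadic, $T=K\langle x\rangle$ and $F=\operatorname{Frac}T$. Then $T^\times=K^\times\times U_K$. By Weierstrass preparation, every nonzero element of $T$ is a unit times a monic polynomial $P\in\mathcal O_K[x]$, and $T/P=K[x]/P$.

Weierstrass division also holds in $D\langle x\rangle$ for any finite-dimensional division algebra $D$ over $K$. It makes $D\langle x\rangle$ a left and right Euclidean domain, the degree of a series being the last index at which its coefficient has maximal absolute value. Hence, for semisimple $B$, the ring $B\langle x\rangle$ is hereditary and $K_0(B\langle x\rangle)=K_0(B)$.

**Proposition 3.1.** Let $B$ be a semisimple $K$-algebra with $K$-linear involution. Then $L_{\rm odd}(B\langle x\rangle)=0$, and the residue sequence
$$0\to W^\epsilon(B\langle x\rangle)\to W^\epsilon(B\otimes F)\to\bigoplus_PW^\epsilon\big(B\otimes K[x]/P\big)\to0$$
is exact. Here $P$ runs over the monic irreducible polynomials in $\mathcal O_K[x]$.

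*Proof.* Apply (F1) with $S=T\setminus0$. Since $B\langle x\rangle$ is regular, $X$ is all of $K_0(B\otimes F)$. Dévissage [QSS] identifies the Witt group of linking forms with the displayed sum.

The first map is injective. A lagrangian over $B\otimes F$ meets the given module in a submodule with torsion-free, hence projective, quotient, and this submodule is a lagrangian.

By (F2), $L_{\rm odd}(B[x])=0$. So the residue map on $W^\epsilon(B\otimes K(x))$ is onto the sum over all primes of $K[x]$. Our sum is a direct factor of that one, so our residue map is onto. As $L_{\rm odd}(B\otimes F)=0$, it follows that $L_{\rm odd}(B\langle x\rangle)=0$. ∎

**Proposition 3.2.** Let $R$ satisfy (H) or the hypotheses of Corollary 4. There is a natural exact sequence
$$0\to NL_{2j}(R)\to NL_{2j}(\bar R)\xrightarrow{\Delta}\widetilde L_{2j}(A\langle x\rangle)\to NL_{2j-1}(R)\to0 .$$
The map $\Delta$ lifts a form to $\hat R\langle x\rangle$ and then inverts 2.

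*Proof.* The map $R[x]\to\hat R\langle x\rangle$ is an isomorphism modulo every power of 2. Apply (F1) with $S=\{2^n\}$ and take reduced parts, which are natural direct summands.

We first check the decorations. We have $K_0(A\langle x\rangle)=K_0(A)$. The $K_0$ sequence in (F1) then shows that $NK_0(R)\to NK_0(R[1/2])$ is onto. So for both localizations the reduced part of $K_0/X$ vanishes. By the Rothenberg sequence, the reduced $L^X$-groups are the reduced projective $L$-groups.

Since $NL_*(R[1/2])=0$, we get
$$NL_{n-1}(R)\cong\widetilde L_n(R[x],S)\cong\widetilde L_n(\hat R\langle x\rangle,S).$$
By (F3), $\widetilde L_n(\hat R\langle x\rangle)\cong NL_n(\bar R)$. The localization sequence of $\hat R\langle x\rangle$ therefore reads
$$\cdots\to NL_n(\bar R)\to\widetilde L_n(A\langle x\rangle)\to NL_{n-1}(R)\to NL_{n-1}(\bar R)\to\cdots .$$
For odd $n$ the first two terms vanish, by Lemma 2.1, (1) and Proposition 3.1. ∎

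## 4. Proof of Theorem 1

### 4.1. Units

The group $U_K$ is complete for the filtration $U_K^{(m)}=1+\pi^mx\,\mathcal O_K\langle x\rangle$, and each graded piece is $xk[x]$. The following calculations follow [Se1, Ch. V].

*Squares.* For $m\le e$, squaring maps level $m$ to level $2m$. On graded pieces it is $z\mapsto z^2$ for $m<e$. For $m=e$ it is given by $(1+2z)^2=1+4(z+z^2)$. Both maps are injective on $xk[x]$, and $\bigoplus_{n\text{ odd}}kx^n$ is a complement to each image. By successive approximation, squaring maps $U_K^{(e+1)}$ onto $U_K^{(2e+1)}$. This gives the stated basis of $\mathcal D(K)$. It also shows that
$$\mathcal A(k)\to\mathcal D(K),\quad q\mapsto1-4q,\quad\text{is injective.}\tag{2}$$

*Norms.* We have $N(1+y)=1+\operatorname{Tr}y+Ny$. If $E/K$ is unramified, the norm induces the trace on each graded piece, so $NU_E=U_K$.

Suppose $E/K$ is ramified. Then $\operatorname{Tr}(\pi_E^m\mathcal O_E)=\pi^{\lfloor(m+t+1)/2\rfloor}\mathcal O_K$ [Se1, V §3]. There are three ranges.

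- For $m<t$, the norm maps level $m$ to level $m$ by squaring, up to a nonzero scalar.
- Put $\omega=1-\bar\pi_E/\pi_E$ and $\theta=N\omega=\operatorname{Tr}\omega$. Then $v_E(\omega)=v_K(\theta)=t$. At level $t$ we have $N(1+\omega z)=1+\theta(z+z^2)$ for $z\in x\mathcal O_K\langle x\rangle$.
- The norm maps $U_E^{(t+1)}$ into $U_K^{(t+1)}$. For $r>t$, the trace term maps level $2r-t$ onto the graded piece of level $r$. Hence $NU_E^{(t+1)}=U_K^{(t+1)}$.

This gives the stated basis of $\mathcal U(E/K)$. It also shows that
$$\mathcal A(k)\to\mathcal U(E/K),\quad q\mapsto1-\theta q,\quad\text{is injective.}\tag{3}$$

### 4.2. The Brauer group

Since $T$ is a principal ideal domain, $\mathrm{Br}(T)[2]=H^2(T,\mathbb Z/2)$. This is the group of classes in $\mathrm{Br}(F)[2]$ unramified on $T$. Every $u\in U_K$ is a square in $K[[x]]$, so $(u,x)$ and $(u,\pi)$ lie in $\mathcal B(K)$.

Let $i:Y=\mathbb A^1_k\to\mathbb A^1_{\mathcal O_K}$ and $g:\mathbb A^1_K\to\mathbb A^1_{\mathcal O_K}$ be the inclusions, and put $M^q=i^*R^qg_*\mathbb Z/2$. Gabber's affine base change theorem [Ga] computes $H^*(Y,i^*Rg_*\mathbb Z/2)$ as the cohomology of the generic fibre of the henselization along $Y$. By the Fujiwara–Gabber theorem [Fu; BM, §6], the henselization may be replaced by the completion. So there is a multiplicative spectral sequence
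$$H^p(Y,M^q)\Rightarrow H^{p+q}(T,\mathbb Z/2).$$
As $Y$ is affine of characteristic 2, the terms with $p\ge2$ vanish. We obtain
$$0\to H^1(Y,M^1)\to\mathrm{Br}(T)[2]\to H^0(Y,M^2)\to0 .\tag{4}$$

By Bloch–Kato [BK, Cor. 1.4.1], $M^q$ has a filtration with graded pieces $\mathrm{gr}^m$, $0\le m<2e$. On the curve $Y$ they are:

| | $\mathrm{gr}^mM^1$ | $\mathrm{gr}^mM^2$ |
|---|---|---|
| $m=0$ | $\mathbb G_m/2\oplus\mathbb Z/2\cdot\{\pi\}$ | $\mathbb G_m/2$ |
| $m$ odd | $\mathcal O_Y$ | $\Omega^1_Y$, by $a\,dy/y\mapsto\{1+\pi^ma,y\}$ |
| $m>0$ even | $\mathcal O_Y/\mathcal O_Y^2$ | $\mathcal O_Y/\mathcal O_Y^2$, by $a\mapsto\{1+\pi^ma,\pi\}$ |

The pieces with $m>0$ are coherent up to a Frobenius twist, so they have no higher cohomology. Since $k$ is perfect, $k^\times/2=0$ and $\mathrm{Br}(Y)[2]=\mathrm{Br}(k)[2]=0$ [AG, §7]. Also $\mathrm{Pic}\,Y=0$. Hence $H^0(Y,\mathbb G_m/2)=H^1(Y,\mathbb G_m/2)=0$.

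It follows that $H^1(Y,M^1)=H^1(Y,\mathbb Z/2)=k[x]/\{p^2+p\}$. By multiplicativity, the class of $p$ maps in (4) to $(1+4p,\pi)$. Constant $p$ give constant classes. A complement has as basis the listed algebras with $m=2e$.

The group $H^0(Y,M^2)$ has graded pieces $k[x]\,dx$ for $m$ odd and $k[x]/k[x^2]$ for $m$ even, with $0<m<2e$. The listed algebras with $m<2e$ have leading terms $cx^{n-1}dx$ and $cx^n$ respectively. This may be checked on $Y\setminus0$, because no graded piece has sections supported at 0. These leading terms form bases of the graded pieces. This proves the stated basis of $\mathcal B(K)$.

### 4.3. There are no higher invariants

We use three theorems on forms over fields of characteristic not 2; see [EKM, Sch].

- (Merkurjev) The Clifford invariant identifies $I^2/I^3$ with $\mathrm{Br}[2]$.
- (Milnor) A class in $W(K(x))$ with no residue at any finite prime lies in $W(K)$.
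- (Jacobson) A hermitian form $h$ over a quadratic extension is hyperbolic if its trace form $v\mapsto h(v,v)$ is.

If $L$ is dyadic, then $I^3L=0$, since $\mathrm{cd}_2L\le2$. By the structure of $\mathrm{Br}(L)$ [Se1, XII §3], every element of $I^2L$ is then $\langle\!\langle\delta,\pi_L\rangle\!\rangle$ with $L(\sqrt\delta)/L$ unramified.

**Lemma 4.1.** $W(T)\cap I^3F=0$.

*Proof.* By Weierstrass preparation and §4.1, every square class of $F$ contains a polynomial. So any $q\in W(T)\cap I^3F$ is the image of some $q'\in I^3K(x)$. For a monic irreducible $P\in K[x]$, the residue $\nu_P$ of $q'$ lies in $I^2(K[x]/P)$. It vanishes when $P\in\mathcal O_K[x]$, because $q\in W(T)$.

Suppose $\nu_P\ne0$. Let $L=K[x]/P$, and let $\beta\in L$ be the class of $x$. Then $|\beta|>1$. Let $q_P\in W(K(x))$ be the transfer of $\langle\!\langle1-x/\beta\rangle\!\rangle\nu_P$ along the trace $L(x)\to K(x)$.

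This constant field extension is unramified at every prime, so transfer commutes with residues. Thus the only finite residue of $q_P$ is at $P$. It is a scalar multiple of $\nu_P$, and hence equals $\nu_P$, since $I^3L=0$. Also $q_P$ specializes to zero at $x=0$.

By Milnor's theorem, $q'-\sum q_P$ is constant. The specialization homomorphism at $x=0$ shows that this constant lies in $I^3K=0$. So $q$ is the image of $\sum q_P$.

Write $\nu_P=\langle\!\langle\delta,\pi_L\rangle\!\rangle$ with $L(\sqrt\delta)/L$ unramified. By §4.1, the element $1-x/\beta\in U_L$ is a norm from $L(\sqrt\delta)\langle x\rangle$. So $\langle\!\langle1-x/\beta\rangle\!\rangle\nu_P$ vanishes over $L\otimes F=\operatorname{Frac}L\langle x\rangle$. Hence each $q_P$ vanishes over $F$. ∎

*Proof of (b).* The forms $\langle\!\langle u\rangle\!\rangle$, $u\in U_K$, show that $\mathcal W(K)\to\mathcal D(K)$ is onto. For reduced classes our discriminant is the usual signed discriminant, so its kernel lies in $I^2F$. The Clifford invariant maps this kernel to $\mathcal B(K)$. It is injective by Merkurjev's theorem and Lemma 4.1.

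The forms $\langle\!\langle u,x\rangle\!\rangle$ and $\langle\!\langle u,\pi\rangle\!\rangle$ have no residues and are hyperbolic over $K((x))$. So they lie in $\mathcal W(K)$, and the Clifford invariant is onto by §4.2. Finally, if $u=\operatorname{disc}q$, then $q-\langle\!\langle u\rangle\!\rangle$ lies in $\mathcal B(K)$. Hence $2q=2\langle\!\langle u\rangle\!\rangle=\langle\!\langle-1,u\rangle\!\rangle$.

*Proof of (a).* Let $E=K(\sqrt\delta)$. Scaling by $\sqrt\delta$ reduces us to hermitian forms. The forms $\langle1,-u\rangle$ show that the discriminant is onto.

Let $h$ be reduced with trivial discriminant. Over $E\otimes F$ write $h=\langle a_1,\dots,a_{2n}\rangle$. Then $d=(-1)^n\prod a_i$ is a norm. The trace form of $h$ lies in $W(T)$ and equals
$$\langle\!\langle\delta\rangle\!\rangle\langle a_1,\dots,a_{2n}\rangle\equiv\langle\!\langle\delta,d\rangle\!\rangle=0\pmod{I^3F}.$$
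It vanishes by Lemma 4.1. Jacobson's theorem and Proposition 3.1 give $h=0$. The basis was found in §4.1.

### 4.4. Unramified extensions and quaternions

**Lemma 4.2.** Let $K'/K$ be finite and unramified. Base change to $K'$ is injective on $\mathcal D$, $\mathcal B$ and $\mathcal W$, and on $\mathcal U(E/K)$ for ramified $E/K$. If $K'/K$ is quadratic with automorphism $\sigma$, then $\mathcal D(K')$ and $\mathcal B(K')$ are free $\mathbb F_2[\langle\sigma\rangle]$-modules, with invariants $\mathcal D(K)$ and $\mathcal B(K)$.

*Proof.* Extend an $\mathbb F_2$-basis of $k$ to one of $k'$. Then our bases for $K$ become parts of our bases for $K'$. This gives injectivity for $\mathcal D,\mathcal B,\mathcal U$, and hence for $\mathcal W$.

In the quadratic case, choose instead a basis of $k'$ permuted freely by $\sigma$, with equivariant lifts. This shows freeness. The invariants are therefore the image of $1+\sigma$. Since $NU_{K'}=U_K$, this image is $\mathcal D(K)$, respectively $\mathcal B(K)$. ∎

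*Proof of (c).* Write $D=K'\oplus\mu K'$. Here $K'=K(\lambda)$ is the unramified quadratic extension, $\lambda^2\in K$, $\mu^2=\pi$ and $\lambda\mu=-\mu\lambda$.

Over every extension field of $K$ there is an exact 8-periodic sequence, due to Lewis and Grenier-Boley–Mahmoudi [GM]; we use the form given in [Fi]:
$$W^+(D)\to W^+(K',\sigma)\to W^-(D)\xrightarrow{f}W^+(K',\mathrm{id})\xrightarrow{\rho}W^-(D)\to W^-(K',\sigma)\to W^+(D)\to W^-(K',\mathrm{id})\to\cdots$$
The map $f$ composes a form with the projection $a+\mu a'\mapsto a'$. The map $\rho$ sends $\langle a\rangle$ to $\langle\lambda\mu a\rangle$.

All the maps are extensions or restrictions of scalars defined by data over $K$, so they commute with residues. Proposition 3.1 thus gives a short exact sequence of 8-periodic complexes. Two of them are exact, so the complex over $T$ is exact, and so is its reduced part.

The reduced groups of $(K'\langle x\rangle,\sigma)$ vanish by (a). Hence $\widetilde W^+(D\langle x\rangle)$ injects into the Witt group of alternating forms over $K'\langle x\rangle$, which is zero. We also obtain an exact sequence
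$$0\to\mathcal W'(K)\xrightarrow{f}\mathcal W(K')\xrightarrow{\rho}\mathcal W'(K)\to0 .\tag{5}$$

In the basis $1,\mu$ one computes $f\rho\langle a\rangle=\langle-\lambda a,-\lambda\pi\sigma(a)\rangle$. So $f\rho=(1+\tau)\circ\langle-\lambda\rangle$, where $\tau q=\langle-\pi\rangle\sigma(q)$. Therefore $\mathcal W'(K)\cong(1+\tau)\mathcal W(K')$.

The involution $\tau$ induces $\sigma$ on $\mathcal B(K')$ and on $\mathcal D(K')$. By Lemma 4.2, all three groups have trivial Tate cohomology. So $(1+\tau)\mathcal W(K')=\mathcal W(K')^\tau$, and taking invariants in (b) gives
$$0\to\mathcal B(K)\to\mathcal W'(K)\to\mathcal D(K)\to0 .$$
The doubling map is inherited from $\mathcal W(K')$. An abelian extension of one $\mathbb F_2$-vector space by another is determined by its doubling map. This completes the proof of Theorem 1. ∎

## 5. Proofs of Theorems 2 and 3

*Proof of Theorem 2.* Over a finite extension of $\mathbb Q_2$, a simple algebra with an involution of the second kind is split. One with an involution of the first kind is split or has index 2 [Sch, Ch. 10]. Nonsingular alternating forms over $K\langle x\rangle$ are hyperbolic. So Morita equivalence and Theorem 1 give $\widetilde L_{2j}(A\langle x\rangle)=\bigoplus_B\mathcal T_j(B)$. Now apply Proposition 3.2 and (1). ∎

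*Proof of Theorem 3(a).* We first check that $\Lambda$ exists. Take a maximal $R'$-stable lattice with $\Lambda\subset\Lambda^\#$. Let $r\ge0$ be least with $\pi^r\Lambda^\#\subset\Lambda$. If $r\ge2$, then $\Lambda+\pi^{r-1}\Lambda^\#$ is a larger such lattice. So $r\le1$.

The modules $V_0=\Lambda/\pi\Lambda^\#$ and $V_1=\pi\Lambda^\#/\pi\Lambda$ carry nonsingular invariant $k$-bilinear forms, induced by $b$ and $\pi^{-1}b$. Both forms are symmetric, since $\bar\pi/\pi\equiv1\equiv-1\pmod\pi$.

Lift $p$ to a nonsingular $\epsilon$-quadratic form $(M,\psi)$ over $R'\langle x\rangle$. Thus $p_\varphi$ is the Arf invariant of $M\otimes\varphi[x]$.

**Step 1.** *Let $Z$ be an $R'/2$-module of finite length with a nonsingular invariant symmetric $k$-bilinear form. Then $M\otimes Z[x]$ has Arf invariant $\sum_\varphi[Z:\varphi]\,p_\varphi$.*

Use induction on the length, and let $N\subset Z$ be simple. If the form is nonzero on $N$, then $Z=N\perp N^\perp$ and $N\in\Phi$. The form on $N$ is unique up to a scalar, and scalars are squares. So $N$ contributes $p_N$.

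Otherwise $M\otimes N[x]$ is a sublagrangian, and we may replace $Z$ by $N^\perp/N$. This removes the composition factors $N$ and its dual. It therefore preserves the parity of every self-dual multiplicity.

**Step 2: a Jordan splitting.** Put $\Psi=\psi\otimes b$, and let $H=\Psi+u_0\Psi^*$ be its symmetrization. Here $u_0=1$ in the $\epsilon$-orthogonal case and $u_0=-1$ in the unitary case. Put
$$P=M\otimes\Lambda\langle x\rangle,\qquad P^\#=M\otimes\Lambda^\#\langle x\rangle.$$
These are projective over $\mathcal O_E\langle x\rangle$, and $\Psi(P,P^\#)$ is integral.

The form $H$ is nonsingular on the free $k[x]$-module $P/\pi P^\#=M\otimes V_0[x]$. Lift a basis. The lifts span a free submodule $P_0$ on which $H$ is nonsingular, so $P=P_0\perp P_1$. Then $P_1\subset\pi P^\#$ and $\pi P^\#=\pi P_0\oplus P_1$. Hence $P_1/\pi P_1=M\otimes V_1[x]$.

Thus, for $i=0,1$, the pair $(P_i,\pi^{-i}\Psi)$ is a nonsingular $u_i$-quadratic form over $\mathcal O_E\langle x\rangle$, where $u_1=u_0\bar\pi/\pi$. Its reduction has Arf invariant $q_i$ by Step 1. By (F3) and Lemma 2.1, it is Witt equivalent to $[q_i,1]$. So over $E\langle x\rangle$ the form $H$ is Witt equivalent to
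$$\begin{pmatrix}(1+u_0)q_0&1\\u_0&1+u_0\end{pmatrix}\perp\ \pi\begin{pmatrix}(1+u_1)q_1&1\\u_1&1+u_1\end{pmatrix}.$$

**Step 3.** In the $\epsilon$-orthogonal case $u_0=u_1=1$, and
$$\begin{pmatrix}2q&1\\1&2\end{pmatrix}\cong\langle2\rangle\langle\!\langle1-4q\rangle\!\rangle .\tag{6}$$
This gives the first formula. Suppose the resulting class vanishes. Its discriminant and (2) give $q_0=q_1$ in $\mathcal A(k)$. Its Clifford invariant is then $(1-4q_0,-\pi)$. By §4.2, applied with the uniformizer $-\pi$, we get $q_0=0$.

In the unitary case $u_0=-1$, so the first block is hyperbolic. The second block is
$$\begin{pmatrix}(\pi-\bar\pi)q_1&\pi\\-\bar\pi&\pi-\bar\pi\end{pmatrix},$$
with determinant $\pi\bar\pi(1-\theta q_1)$, where $\theta=N(1-\bar\pi/\pi)$. This gives the second formula. The extension $E/K$ is ramified, because the involution is $\mathcal O$-linear. By (3), the class vanishes only if $q_1=0$.

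*Proof of (b).* On the source, base change is the sum of the injections $\mathcal A(k_i)\to\bigoplus_{k_i\hookrightarrow k}\mathcal A(k)$.

On the target, Lemma 4.2 handles the split factors. For a non-split factor, the unramified extension splits $D$ and so contains $K'$. Base change to $K'$, followed by Morita equivalence along the $(D,K')$-bimodule $D$, is the map $f$ of (5). This map is injective, and Lemma 4.2 applies again.

*Proof of (c).* Put $Z=\bigoplus k_i$, so that $Z\otimes k=k^\Phi$. The sources of $\Delta$ for $R$ and $R'$ are $\bigoplus_{n\text{ odd}}Zx^n$ and $\bigoplus_{n\text{ odd}}(Z\otimes k)x^n$.

By (a), the kernel for $R'$ is $\bigoplus_{n\text{ odd}}N'x^n$, where $N'$ is the kernel of $D_j$ on $k^\Phi$. The group $\mathrm{Gal}(k/\mathbb F_2)$ acts on $R'$, so by naturality it preserves $N'$. Galois descent gives $N'=N_j\otimes k$ with $N_j=N'\cap Z$. Now use (b). ∎

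## 6. Proofs of the corollaries

Let $\ell:\mathcal D(K)\to xk[x]$ be the surjection $1+\pi y\mapsto y\bmod\pi$. It kills the classes $1-4p$.

**Lemma 6.1.** Let $k$ be finite. Let $Q$ be $\mathcal W(K)$, or its quotient by the classes $\langle2\rangle\langle\!\langle1-4p\rangle\!\rangle$, $p\in\mathcal A(k)$. Then $Q\cong(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$ if $K(\sqrt{-1})/K$ is ramified, and $Q\cong(\mathbb Z/2)^\infty$ otherwise.

*Proof.* The group $Q$ is countably infinite and killed by 4. So it is a direct sum of $\dim2Q$ copies of $\mathbb Z/4$ and $\dim(Q[2]/2Q)$ copies of $\mathbb Z/2$.

By (F3) and (6), the classes divided out form a homomorphic image of $\mathcal A(k)$. By (2), this subgroup meets $\mathcal B(K)$ trivially. So
$$2Q\cong2\mathcal W(K)=\{\langle\!\langle-1,u\rangle\!\rangle:u\in U_K\}.$$
This is zero if $-1$ is a square. Otherwise put $E=K(\sqrt{-1})$. The form $\langle\!\langle-1,u\rangle\!\rangle$ is the trace form of the hermitian form $\langle1,-u\rangle$. By Jacobson's theorem and Theorem 1(a), $2Q\cong\mathcal U(E/K)$. This is infinite if $E/K$ is ramified, and zero otherwise.

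In the ramified case, the classes $\langle\!\langle N(1+\pi_Ex^n)\rangle\!\rangle$ lie in $Q[2]$. The map $\ell\circ\operatorname{disc}$ kills $2Q$ and sends them to polynomials of degree $2n$. So $Q[2]/2Q$ is infinite. ∎

*Proof of Corollary 4.* Here $A=\prod K_{\mathfrak p}$ and $\bar R=\prod k_{\mathfrak p}$. Apply Proposition 3.2. For odd $j$, the target of $\Delta$ is zero. For even $j$, (6) gives $\Delta(p)=\langle2\rangle\langle\!\langle1-4p\rangle\!\rangle$, and $\Delta$ is injective by (2). Lemma 6.1 gives the isomorphism type. ∎

*Proof of Corollary 5.* (a) We show that $D_0$ is injective. Let $d_{\chi\varphi}$ be the 2-modular decomposition numbers. For a character $\chi$ of indicator $+1$, the sum of the two corresponding rows of $D_0$ is $(d_{\chi\varphi})_\varphi$. A nonzero kernel vector would therefore give a nonempty set $\Phi_0\subset\Phi$ such that
$$m_\chi=\sum_{\varphi\in\Phi_0}d_{\chi\varphi}$$
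is even for every $\chi$ of indicator $+1$.

Let $\varphi_0$ be the Brauer character of a member of $\Phi_0$. Put $\xi(g)=\varphi_0(g_{2'})$, where $g_{2'}$ is the odd-order part of $g$. This Brauer lift is a real-valued virtual character [Se2, §18.4], say $\xi=\sum a_\chi\chi$. Restricting to elements of odd order gives $\sum_\chi a_\chi d_{\chi\varphi}=\delta_{\varphi\varphi_0}$. Hence
$$\sum_\chi a_\chi m_\chi=1.\tag{7}$$

Choose $N=2^r\ge2$ divisible by the 2-part of $|G|$ and congruent to 1 modulo its odd part. In terms of Adams operations, $\xi=\psi^N\xi=\psi^2(\psi^{N/2}\xi)$.

The operation $\psi^2=\mathrm{Sym}^2-\Lambda^2$ sends real-valued virtual characters to differences of real representations. Indeed, $\mathrm{Sym}^2$ and $\Lambda^2$ of a self-dual irreducible representation are orthogonal, and $\psi^2(\chi+\bar\chi)$ has the form $\alpha+\bar\alpha$. So $a_\chi$ is even whenever $\chi$ has indicator $-1$.

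Non-real characters contribute to (7) in equal pairs. Characters of indicator $+1$ have $m_\chi$ even. So the left side of (7) is even, a contradiction.

(b) A character of indicator $-1$ gives a $(-1)$-orthogonal factor $B$. The map $\ell\circ\operatorname{disc}$ sends $\mathcal T_1(B)$ onto an infinite-dimensional $\mathbb F_2$-space. By Theorem 3 it kills the image of $\Delta$. So $\mathrm{UNil}_1$ is infinitely generated.

If all indicators are $+1$, then every $\mathcal T_1(B)$ is zero and $D_1$ has no rows. Also every Brauer character is real, so $|\Phi|$ is the number of classes of elements of odd order.

(c) Every simple module in characteristic 2 is inflated from a group of odd order. So only the trivial one is self-dual. The maps $\mathbb Z\to\mathbb Z[G]\to\mathbb Z$ split the sequence of Theorem 2 for $\mathbb Z$ off the sequence for $\mathbb Z[G]$. In the complementary sequence, the source of $\Delta$ is zero and the target is the stated sum.

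(d) Use (c) and $\mathrm{UNil}_1(\mathbb Z)=0$. The centres of the simple factors lie in the totally ramified fields $\mathbb Q_2(\zeta_{2^r})$. Hence a non-real character gives a ramified unitary factor, which contributes $(\mathbb Z/2)^\infty$.

A character of indicator $-1$ gives a factor whose centre $K$ is fixed by $\zeta\mapsto\zeta^{-1}$. So $K(\sqrt{-1})/K$ is ramified. By Theorem 1(c) and Lemma 6.1, this factor contributes $(\mathbb Z/2)^\infty\oplus(\mathbb Z/4)^\infty$. Characters of indicator $+1$ contribute nothing. ∎
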